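# Online Allocation of Shared Resources with Arbitrary Consumption: A Sharp $2^{-D}$ Competitive Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online allocation when each request draws on at most $D$ of many shared, nonreplenishing budgets and may consume any fraction of each. Arrivals are independent, and their known distributions may change over time. The best competitive ratio is known to be roughly $1/D$ when consumptions are zero or one, when they are at most half of a budget, or when every budget belongs to a single server. We show that without these restrictions the optimal ratio is $(1-o(1))2^{-D}$. No policy exceeds $2^{-D}$, even under known i.i.d. arrivals. A polynomial-time policy that reserves resources at random attains $1/(2^D+60D^3(3/2)^D)$, and a variant attains $(1-o(1))2^{-D}$ in random order with no distributional information. When every consumption is at most a fraction $1/B$ of its budget, for fixed $B>1$, we show that the optimal ratio is $D^{-1/(\lceil B\rceil-1)}$ up to a logarithmic factor. Finally, for a single knapsack, no policy can guarantee more than $2/5$ of the offline optimum.

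## 1 Introduction

A provider that admits a large language model agent session commits several budgets at once. These may include the token allowance of a model, the call quota of an external tool, and the spending limit of a customer account. Wang, Li, and Yan [20] formulate this decision as multidimensional online generalized assignment (MOGAP). Each of their servers owns $D$ budgets, and an accepted request consumes the budgets of one server only. They prove that the best competitive ratio lies between $4/(7D+8.056)$ and $1/(D+1)$.

Many budgets, however, do not belong to one server. Sessions on different models call the same tool, and sessions with different tools charge the same account. Each request then uses a few resources from a large network. This is online packing with column sparsity $D$, a problem that also underlies network revenue management and combinatorial auctions with small bundles.

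Existing guarantees in terms of $D$ restrict the consumptions. The ratio $1/(D+1)$ of [5, 16] is for unit consumptions. The ratio $1/(8D)$ of [7] requires every consumption to be at most half of a budget, and so do the random-order guarantees of [14] for sparse programs. Offline, the restriction is unnecessary, because a linear program (LP) can be rounded with loss $O(D)$ for arbitrary consumptions [2]. These results leave a basic question: *what is the optimal competitive ratio when resources are shared and consumption fractions are arbitrary?*

All of them suggest an answer near $1/D$. We prove that the answer is exponentially smaller, and we determine it up to a factor $1+o(1)$.

The obstacle is that a tiny consumption makes a resource useless to a later request that needs all of it. In hindsight, one discards the few small requests that stand in the way. Online, one must decide in advance which resources to keep untouched. A request that is large on some resources and tiny on others needs all $D$ of these decisions to go its way.

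### 1.1 Our Contributions

**An exponential limit.** For every $D$, no online policy can guarantee more than $2^{-D}$ of the expected offline optimum (Theorem 3). The best earlier bound we know of is the $1/(D+1)$ of [20]. Our bound holds for known i.i.d. arrivals, one action per request, and two distinct nonzero consumption values. It therefore holds in random order as well. It also shows that rounding the same LP costs $O(D)$ offline and $2^D$ online.

**Matching policies.** Random Reservation earns a $(1-o(1))2^{-D}$ fraction of the LP value under nonstationary arrivals (Theorem 1). It needs only the expected total count of each request type. A variant attains the same asymptotic ratio in random order (Theorem 2). To first order, then, neither stationarity nor knowledge of the distribution improves the worst case.

**The exponent for every capacity ratio.** Suppose that consumptions are at most $1/B$ for fixed $B>1$, and put $k=\lceil B\rceil-1$. The optimal ratio is $D^{-1/k}$ up to a logarithmic factor (Theorem 4). For every integer $B\ge2$, this shows that the exponent $1/(B-1)$ of [14] is optimal, although the offline exponent is $1/B$ [2].

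**A single knapsack.** For $D=1$, both $2^{-D}$ and $1/(D+1)$ equal $1/2$. We show that this value is unattainable: the ratio is at most $2/5$ (Proposition 1).

**Table 1.** Bounds on the optimal competitive ratio against the offline optimum.

| Instance class | Lower bound | Upper bound |
|---|---|---|
| Arbitrary consumption, nonstationary or i.i.d. | $1/(2^D+60D^3(3/2)^D)$ (Thm. 1) | $2^{-D}$ (Thm. 3) |
| Arbitrary consumption, random order | $(1-o(1))2^{-D}$ (Thm. 2) | $2^{-D}$ (Cor. 1) |
| Consumption at most $1/B$, $B>1$ | $\Omega_B(D^{-1/k})$ (Thm. 4) | $O_B((\log D/D)^{1/k})$ (Thm. 4) |
| Single knapsack | $0.319$ [13] | $2/5$ (Prop. 1) |

### 1.2 Related Work

**Generalized assignment.** Jiang, Ma, and Zhang [13] obtain the optimal LP-relative ratio, about $0.319$, with one budget per server. Wang, Li, and Yan [20] treat $D$ budgets per server, and Naori and Raz [17] prove that the ratio is $\Theta(1/D)$ in random order. Dickerson et al. [6] allow shared budgets, but require them to be large when a request uses several nonintegral resources.

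**Unit consumption.** The ratio $1/(D+1)$ of [5, 16] is optimal relative to the LP when $D$ is a prime power [15]. Against the offline optimum, Fotakis, Platanos, and Tolias prove the upper bound $O(\log D/D)$ [11]. With $B$ units of each resource, they place the ratio between $\Omega(D^{-1/B})$ and $O((\log D/D)^{1/(B+1)})$ [10].

**Sparse packing programs.** Bansal et al. [2] introduced the count constraints that appear in our LP and in that of [20]. They obtain offline approximation factors $O(D)$ and $O(D^{1/\lfloor B\rfloor})$. Brubach et al. [3] improve the first to $2D+o(D)$. Chekuri, Vondrák, and Zenklusen [4] treat these constraints through offline contention resolution.

**Sources of our techniques.** Choosing at random between large and small items is standard for knapsacks [9, 14]. Our random-order policy forms its proposals as in [14]. Our hard instances set many cheap requests against few valuable ones over a range of scales, as do those of Rubinstein and Singla [18] and of [11]. Lemma 5 is a martingale regularity statement in the spirit of the local repetition lemma of [8]. For $D=2$, it reflects the existence of acyclic digraphs whose directed cuts contain at most about a quarter of the arcs [1]. The new step in the construction is that the order of the scales decides whether an entry is full or tiny, which forces every entry to cost a factor of two.

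Section 2 gives the model and Section 3 the policies. Section 4 proves the limits, and Section 5 treats larger capacities. Complete proofs are in Appendices A–D.

### 1.3 Notations

We write $x^+=\max\{x,0\}$ and use $\mathbf 1$ for the all-one vector. Logarithms are natural. Asymptotic statements refer to $D\to\infty$, and a subscript $B$ means that the hidden constant may depend on $B$.

## 2 Model

There is a finite set $U$ of resources, each with capacity one, and a finite set of request types. Type $v$ has its own finite set $E_v$ of actions. Action $e$ earns $w_e\ge0$ and consumes $s_e^i\in[0,1]$ of resource $i$. Its *heavy set*, *light set*, and *support* are
$$
H_e=\{i:s_e^i>\tfrac12\},\qquad L_e=\{i:0<s_e^i\le\tfrac12\},\qquad S_e=H_e\cup L_e .
$$
An instance has *sparsity* $D$ if $|S_e|\le D$ for every action. It has *capacity ratio* $B\ge1$ if every $s_e^i\le1/B$. The value $B=1$ imposes no restriction. MOGAP is the special case in which $U$ is partitioned into servers of size at most $D$ and every support lies within one server.

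At epochs $t=1,\dots,T$, types arrive independently with known probabilities $p_{vt}$. Put $\mu_v=\sum_t p_{vt}$ and delete types with $\mu_v=0$. After seeing a request, the policy irrevocably selects one of its actions or rejects it. The load of each resource must never exceed one.

Let $\mathrm{ALG}$ be the reward of the policy and $\mathrm{OPT}$ the expected optimal reward in hindsight. Define $R^*(D,B)$ as the supremum of all $r$ such that every instance with sparsity $D$ and capacity ratio $B$ has a policy with $\mathbb E[\mathrm{ALG}]\ge r\,\mathrm{OPT}$.

In the *random-order model*, $T$ fixed requests arrive in uniformly random order. The policy knows only $U$, $T$, and $D$ in advance.

## 3 LP Relaxation and the Random Reservation Algorithm

### 3.1 LP Relaxation

Let $Z_{\mathrm{LP}}$ be the maximum of $\sum_e w_ez_e$ over $z\ge0$ subject to
$$
\sum_{e\in E_v}z_e\le\mu_v\quad(\forall v),\qquad
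\sum_e s_e^iz_e\le1\quad(\forall i),\qquad
\sum_{e:\,i\in H_e}z_e\le1\quad(\forall i). \tag{1}
$$

**Lemma 1 (LP upper bound).** $Z_{\mathrm{LP}}\ge\mathrm{OPT}$.

*Proof.* A feasible allocation contains at most one action that is heavy on a given resource. The expected action counts of the offline optimum therefore satisfy (1). ∎

### 3.2 The Random Reservation Algorithm

The policy reserves a random set $A\subseteq U$ for heavy use and leaves the other resources for light use. An action $e$ is *eligible* if $H_e\subseteq A$ and $L_e\cap A=\varnothing$.

**Algorithm 1 (Random Reservation).** All random choices are independent.

1. Fix an optimal solution $z$ of (1), and put $\Lambda=60D^3(3/2)^D$.
2. With probability $2^D/(2^D+\Lambda)$, use the *fair mode*. Place each resource in $A$ with probability $1/2$, and set $\rho_e=2^{|S_e|-D}$.
3. Otherwise use the *seeded mode*. Place each resource in a set $A_0$ with probability $1/3$. For every action $f$, draw a Poisson number of copies with mean $z_f/D$, called *seeds*. Let $A$ be the union of $A_0$ and the heavy sets of all seeds, and set $\rho_e=1/(4D)$.
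4. When type $v$ arrives, *propose* at most one action, choosing $e\in E_v$ with probability $z_e/\mu_v$. *Retain* the proposal with probability $\rho_e$. Accept it if it is retained, is eligible, and fits.

### 3.3 Competitive Ratio and Analysis

**Theorem 1 (Nonstationary arrivals).** *On every instance with sparsity $D$, Random Reservation satisfies*
$$
\mathbb E[\mathrm{ALG}]\ \ge\ \frac{Z_{\mathrm{LP}}}{2^D+60D^3(3/2)^D}.
$$

**Analysis plan.** In the fair mode, a proposal is retained and eligible with probability $2^{-D}$. It is then unlikely to be blocked, unless the LP puts weight on actions with nearly the same heavy set. Those same actions make good seeds for it. We measure the loss in the first mode and the gain in the second by one quantity, and the two cancel.

Call $f$ *hostile* to $e$ if $H_f\cap L_e\ne\varnothing$. Define the *interference* and the *affinity* of $f$ with $e$ by
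$$
\kappa(e,f)=|H_e\cap H_f|+2\sum_{i\in L_e}s_f^i,\qquad
c(e,f)=\begin{cases}0,& f\text{ is hostile to }e,\\ 2^{-|H_e\setminus H_f|},&\text{otherwise.}\end{cases}
$$
The *congestion* of $e$ is $C_e=\sum_f z_f\,\kappa(e,f)\,c(e,f)$. Let $F_t$ be the proposal at epoch $t$. Epochs without a proposal contribute zero to all sums.

**Lemma 2 (Interference).**

*(a) Every solution of (1) satisfies $\sum_f z_f\kappa(e,f)\le2D$.*

*(b) If $f$ is hostile to $e$, then $\kappa(e,f)>1$. Otherwise $\kappa(e,f)\le D$.*

*(c) Suppose that $e$ and all previously accepted actions are eligible, and that the total interference of the latter with $e$ is below one. Then $e$ fits.*

**Lemma 3 (Fair mode).** *Fix any sequence of proposals with $F_t=e$. The fair mode accepts $F_t$ with probability at least*
$$
2^{-D}\Big(1-\sum_{s<t}\kappa(e,F_s)\,c(e,F_s)\Big).
$$

**Lemma 4 (Seeded mode).** *Conditional on $F_t=e$, the seeded mode accepts $F_t$ with probability at least $C_e/\Lambda$.*

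*Proof idea.* In the fair mode, given that $e$ is eligible, $f$ is retained and eligible with probability at most $c(e,f)$. In the seeded mode, if $f$ is a seed and no seed is hostile, $e$ is eligible with probability at least $(2/3)^Dc(e,f)$. Appendix A proves the three lemmas.

*Proof of Theorem 1.* The proposals are independent across epochs, and $\sum_s\Pr(F_s=f)=z_f$. Conditional on $F_t=e$, the bound of Lemma 3 therefore averages to at least $2^{-D}(1-C_e)$. With Lemma 4, the conditional acceptance probability is at least
$$
\frac{2^D}{2^D+\Lambda}\cdot\frac{1-C_e}{2^D}+\frac{\Lambda}{2^D+\Lambda}\cdot\frac{C_e}{\Lambda}=\frac1{2^D+\Lambda}.
$$
The expected total reward of the proposals is $Z_{\mathrm{LP}}$. ∎

### 3.4 Random Order

**Theorem 2 (Random order).** *In the random-order model, a polynomial-time policy earns at least*
$$
\frac{1-1/(2D)}{2^D+O\big(D^{19}(3/2)^D\big)}\,\mathrm{OPT}=(1-o(1))\,2^{-D}\,\mathrm{OPT}
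$$
*in expectation.*

*Proof idea.* Proposals come from the LP of the requests seen so far. The seeded mode takes its seeds from the proposals made before a random cutoff. Appendix B gives the policy and the proof.

## 4 Exponential Hardness

### 4.1 The Limit $2^{-D}$

**Theorem 3 (Exponential upper bound).** *For every $D\ge1$ and $\zeta>0$, there is an instance with sparsity $D$, i.i.d. arrivals, and one action per type on which every online policy satisfies*
$$
\mathbb E[\mathrm{ALG}]\le(2^{-D}+\zeta)\,\mathrm{OPT}.
$$

The construction arranges requests and resources in *levels* $0,\dots,J-1$, where $J=2^n$. Write each level with $n$ bits, most significant first. Let $I_d(j)$ be the block of levels that share the first $d$ bits of $j$.

Define a distribution $P(j,\cdot)$ on the levels other than $j$ as follows. Choose $d$ uniformly from $\{1,\dots,n\}$, and then choose a uniform level of the sibling block $I_{d-1}(j)\setminus I_d(j)$. For $x\in[0,1]^J$, put
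$$
P^-x(j)=\sum_{l<j}P(j,l)x_l,\qquad P^+x(j)=\sum_{l>j}P(j,l)x_l,
$$
$$
Mx(j)=\frac1n\sum_{d=0}^{n-1}\frac1{|I_d(j)|}\sum_{l\in I_d(j)}x_l .
$$
The next lemma says that every vector looks the same below and above a typical level.

**Lemma 5 (Balance).** *Let $x\in[0,1]^J$ and let $j$ be a uniform level. For either sign,*
$$
\mathbb E\,\big|P^\pm x(j)-\tfrac12Mx(j)\big|\le n^{-1/2}.
$$

*Proof idea for Theorem 3.* Higher levels have far fewer requests and resources, and far larger rewards. A level-$j$ request draws $D$ resources, with levels sampled from $P(j,\cdot)$. It needs all of each resource drawn from a lower level and a tiny amount of each resource drawn from a higher level. Full demands on any one resource are rare, so the offline optimum serves almost every request.

Online, apart from negligible reward, a request is served only if its lower resources are untouched and its higher resources are already touched. By Lemma 5, each draw meets its condition with probability about $1/2$, whatever the state. Appendix C proves the lemma and the theorem.

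**Corollary 1 (Optimal ratio).** *For every $D\ge1$,*
$$
2^D\ \le\ \frac1{R^*(D,1)}\ \le\ 2^D+60D^3(3/2)^D .
$$
*The same bounds hold for known i.i.d. arrivals. In random order, the optimal ratio is $(1-o(1))2^{-D}$ and is at most $2^{-D}$.*

*Proof.* Combine Lemma 1 with Theorems 1–3. Conditional on its multiset of types, an i.i.d. sequence is uniformly ordered. A random-order guarantee therefore applies to the instance of Theorem 3. ∎

### 4.2 A Single Knapsack

The lower-order term in Corollary 1 cannot be deleted for all $D$. The following bound also improves the upper bound of [20] at $D=1$.

**Proposition 1.** *Even with a single resource, $R^*(1,1)\le2/5$.*

*Proof.* Fix $n\ge1$ and $p\in(0,1)$, and put $\delta=1/(4n)$. Requests arrive independently in three stages.

- First, $n$ small requests of size $\delta$ and reward $1/n$ arrive with certainty.
- Next, for $i=1,\dots,n$, a large request of size $1-i\delta$ and reward one arrives with probability $1/i$.
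- Last, a request of size one and reward $1/p$ arrives with probability $p$.

At most one request from the last two stages can be accepted. Large request $i$ fits with $m$ small requests exactly when $m\le i$. The probability that no large request of index above $i$ arrives is $\prod_{j=i+1}^n(1-1/j)=i/n$.

A policy that takes $m\ge1$ small requests cannot take the final request. Its expected reward is at most $m/n+1-(m-1)/n=1+1/n$. A policy that takes no small request earns at most one in expectation.

The index $i$ of the last large arrival is uniform on $\{1,\dots,n\}$. Offline, take the final request if it arrives. Otherwise take large request $i$ and $i$ small requests. This gives $\mathrm{OPT}\ge1+\tfrac32(1-p)$. Let $n\to\infty$ and $p\to0$. ∎

## 5 Larger Capacity Ratios

The exponential loss disappears once consumptions are bounded away from the full budget. Tiny consumptions still matter: at an integer capacity ratio, they cost an online policy one unit of $B$.

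**Theorem 4 (Every capacity ratio).** *Fix $B>1$ and let $k=\lceil B\rceil-1$. For $D\ge2$,*
$$
\Omega_B\big(D^{-1/k}\big)\ \le\ R^*(D,B)\ \le\ O_B\big((\log D/D)^{1/k}\big).
$$
*The upper bound holds for i.i.d. arrivals, and hence in random order.*

The lower bound follows from standard LP thinning. For $1<B<2$ and nonidentical arrivals, the upper bound also follows from [11]. The main content is the upper bound for $B\ge2$.

*Proof idea.* Let each resource hold $k+1$ large entries, of which $k$ are sought by requests of its own level. Once these $k$ are taken, one tiny entry blocks the last. Serving a fraction $f$ of the requests puts about a fraction $f^k$ of the resources in this position. Each such resource obstructs either lower-level or higher-level requests. By Lemma 5, few requests survive once $f^k$ is well above $\log D/D$. Appendix D gives the proof.

## 6 Conclusion

With shared budgets and arbitrary consumption fractions, the optimal competitive ratio is $(1-o(1))2^{-D}$ under nonstationary, i.i.d., and random-order arrivals. The known inverse-dimensional guarantees therefore depend on their restrictions. A provider can avoid the exponential loss by keeping budgets private to servers, or by capping each commitment at a fixed fraction of a budget.

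Our hard instances are very large compared with $D$, and the optimal ratio as a joint function of $D$ and $|U|$ remains open. We also leave open the logarithmic factor in Theorem 4 and the exact ratio for a single knapsack, for which the classical single-choice value $1/2$ [12] is now ruled out.

## Appendix A. Proofs for Random Reservation

### A.1 Proof of Lemma 2

(a) Sum the count constraints over $H_e$ and twice the capacity constraints over $L_e$. This gives $\sum_fz_f\kappa(e,f)\le|H_e|+2|L_e|\le2D$.

(b) If $f$ is hostile, then $2s_f^i>1$ for some $i\in L_e$. Otherwise each such term is at most one, so $\kappa(e,f)\le|H_e|+|L_e|\le D$.

(c) Let $i\in H_e$. No accepted action is heavy on $i$, because it would contribute at least one to the interference. None is light on $i$, because $i\in A$. Thus $i$ has load zero. Every $i\in L_e$ has load below $1/2$, and $e$ adds at most $1/2$ to it. ∎

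### A.2 Proof of Lemma 3

Call a proposal *live* if it is retained and eligible. The proposal $F_t=e$ is live with probability $\rho_e2^{-|S_e|}=2^{-D}$. Condition on this event, and consider $F_s=f$ with $s<t$.

If $H_f\cap L_e\neq\varnothing$ or $L_f\cap H_e\ne\varnothing$, then $f$ is not eligible. Otherwise the requirements of $e$ and $f$ agree on $S_e\cap S_f$, and $H_e\setminus H_f$ is disjoint from $S_f$. The conditional probability that $F_s$ is live is then
$$
\rho_f\,2^{-|S_f\setminus S_e|}=2^{|S_e\cap S_f|-D}\le2^{-|H_e\setminus H_f|}.
$$
In all cases this probability is at most $c(e,f)$.

The earlier live proposals thus have expected total interference at most $\sum_{s<t}\kappa(e,F_s)c(e,F_s)$. Markov's inequality and Lemma 2(c) complete the proof. ∎

### A.3 Proof of Lemma 4

*Eligibility.* For an action $f$ that is not hostile to $e$, put $b=|H_e\setminus H_f|$. Since $b+|L_e|\le D$,
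$$
\Pr\big(H_e\setminus H_f\subseteq A_0,\ L_e\cap A_0=\varnothing\big)
=2^{-b}(2/3)^{b+|L_e|}\ge(2/3)^Dc(e,f). \tag{2}
$$
If this event occurs, $f$ is a seed, and no seed is hostile, then $e$ is eligible.

For the analysis, mark every hostile seed. Mark each copy of a nonhostile action $f$ independently with probability $\kappa(e,f)/D$, which is at most one by Lemma 2(b). The numbers of marked copies are independent Poisson variables. Their means are $\lambda_f=z_f/D$ for hostile $f$ and $\lambda_f=z_f\kappa(e,f)/D^2$ otherwise. In both cases $\lambda_f\le z_f\kappa(e,f)/D$, so $\sum_f\lambda_f\le2$ by Lemma 2(a).

For nonhostile $f$, consider the event that exactly one seed is marked and that it is a copy of $f$. This event has probability at least $\lambda_f\exp(-2)$ and excludes hostile seeds. These events are disjoint for different $f$ and are independent of $A_0$. By (2),
$$
\Pr(e\text{ is eligible})\ge\exp(-2)\,D^{-2}(2/3)^D\,C_e .
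$$

*Acceptance.* The set $A$ is independent of the proposals and the retention coins. The proposal $F_t$ is retained with probability $1/(4D)$. By Lemma 2(a), the earlier retained proposals have expected total interference at most $1/2$. Their total is therefore below one with probability at least $1/2$. By independence and Lemma 2(c), the acceptance probability is at least
$$
\frac{(2/3)^D\,C_e}{8\exp(2)\,D^3}\ge\frac{C_e}{\Lambda},
$$
because $8\exp(2)<60$. ∎

## Appendix B. Proof of Theorem 2

*The policy.* Put
$$
\varepsilon=\frac1{8D^2},\qquad K_0=\frac{2D}{\varepsilon^2},\qquad
\Lambda'=\frac{8K_0^3}{\varepsilon^2}\Big(\frac32\Big)^D=O\big(D^{19}(3/2)^D\big).
$$
Treat each request as its own type, and let $Z_{\mathrm{LP}}\ge\mathrm{OPT}$ be the value of (1) with all $\mu_v=1$.

Make no proposal at epochs $t\le\varepsilon T$. At each later epoch $t$, compute an optimal solution $z^{(t)}$ of (1) for the first $t$ requests. This solution must depend on the set of requests and not on their order. To ensure this, present them to the solver sorted by independent random labels, on which we condition throughout. Propose action $e$ of the current request with probability $z_e^{(t)}$.

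With probability $2^D/(2^D+\Lambda')$, apply the fair mode to these proposals. Otherwise use the following seeded mode. Draw $A_0$ as before and a uniform cutoff $\tau\in\{1,\dots,T\}$. Retain each proposal with probability $1/(2K_0)$. Accept nothing through epoch $\tau$, and use the proposals retained by then as the seeds that define $A$. After $\tau$, accept every retained, eligible proposal that fits.

*The proposals.* Let $\mathcal G_t$ record the requests and proposals of epochs $t,\dots,T$. Given $\mathcal G_{s+1}$, the set of the first $s$ requests is fixed, and the request at epoch $s$ is uniform in this set. Hence, for $s>\varepsilon T$,
$$
\Pr(F_s=f\mid\mathcal G_{s+1})=z_f^{(s)}/s. \tag{3}
$$
Restricting an optimal solution of the full LP to the first $t$ requests gives a feasible solution with expected value $tZ_{\mathrm{LP}}/T$. By (3), the proposal at each epoch $t>\varepsilon T$ has expected reward at least $Z_{\mathrm{LP}}/T$.

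Condition on $\mathcal G_t$, with $F_t=e$. Let $K=\sum_{s<t}\kappa(e,F_s)$, and let $K'$ be the part of this sum with $t-s<\varepsilon^2T$. By (3) and Lemma 2(a), each term has conditional mean at most $2D/(\varepsilon T)$. Thus $\mathbb E[K\mid\mathcal G_t]\le2D/\varepsilon$, and
$$
\Pr(K>K_0\mid\mathcal G_t)\le\varepsilon,\qquad \mathbb E[K'\mid\mathcal G_t]\le2D\varepsilon. \tag{4}
$$

*The two modes.* Now condition on all proposals, and suppose that $K\le K_0$. Let $c^*$ be the largest value of $c(e,F_s)$ among proposals with $t-s\ge\varepsilon^2T$, or zero if there is none. By Lemma 3, the fair mode accepts $F_t$ with probability at least
$$
2^{-D}(1-K'-K_0c^*).
$$

If $c^*>0$, let epoch $s^*$ attain it. In the seeded mode, the following four events are independent.

1. The cutoff satisfies $s^*\le\tau<t$. This has probability at least $\varepsilon^2$.
2. Both $F_{s^*}$ and $F_t$ are retained. This has probability $1/(4K_0^2)$.
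3. The retained proposals before $t$, other than $F_{s^*}$, have total interference below one. By Markov's inequality, this has probability at least $1/2$.
4. The event in (2) holds for $f=F_{s^*}$. This has probability at least $(2/3)^Dc^*$.

When all four occur, $F_{s^*}$ is a seed, and no seed is hostile by Lemma 2(b). Thus $e$ is eligible, and it fits by Lemma 2(c). The seeded mode therefore accepts with probability at least $K_0c^*/\Lambda'$. This bound is trivial when $c^*=0$.

Mixing the modes cancels the term $K_0c^*$. For every proposal sequence, the acceptance probability is thus at least
$$
\frac{\mathbb 1\{K\le K_0\}-K'}{2^D+\Lambda'}.
$$
By (4), its mean given $\mathcal G_t$ is at least $(1-\varepsilon-2D\varepsilon)/(2^D+\Lambda')$. At least $(1-\varepsilon)T$ epochs exceed $\varepsilon T$, and
$$
(1-\varepsilon)(1-\varepsilon-2D\varepsilon)\ge1-4D\varepsilon=1-\frac1{2D}.
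$$
Summing over these epochs proves the theorem. ∎

## Appendix C. Proofs for Exponential Hardness

### C.1 Proof of Lemma 5

Let $b_1,\dots,b_n$ be the bits of $j$, and let $m_d$ be the average of $x$ over $I_d(j)$. Then $(m_d)$ is a martingale with values in $[0,1]$. Its increments $\Delta_d=m_d-m_{d-1}$ satisfy
$$
\sum_{d=1}^n\mathbb E\Delta_d^2=\operatorname{Var}(m_n)\le\tfrac14 .
$$
The average of $x$ over the sibling block at depth $d$ is $m_{d-1}-\Delta_d$. This block lies below $j$ exactly when $b_d=1$. Hence
$$
P^-x(j)-\tfrac12Mx(j)=\frac1n\sum_{d=1}^n\big(b_d-\tfrac12\big)m_{d-1}-\frac1n\sum_{d=1}^nb_d\Delta_d .
$$
The summands in the first term are martingale differences bounded by $1/2$. That term therefore has $L^2$ norm at most $1/(2\sqrt n)$. By the Cauchy–Schwarz inequality, the second term has $L^2$ norm at most $n^{-1/2}(\sum_d\mathbb E\Delta_d^2)^{1/2}\le1/(2\sqrt n)$. For $P^+$, replace $b_d$ by $1-b_d$. ∎

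### C.2 Proof of Theorem 3

*Construction.* Fix an integer $Q>D^2+1$, and put $N_j=Q^{J-j}$ and $T=\sum_jN_j$. Level $l$ contains $N_l$ resources. The request at each epoch is generated independently as follows.

- Its level is $j$ with probability $N_j/T$, and its reward is then $1/N_j$.
- It makes $D$ independent *draws*. Each draw picks a level $l$ from $P(j,\cdot)$ and a uniform resource of that level.
- A *downward* draw, with $l<j$, demands the entire resource. An *upward* draw, with $l>j$, demands $1/T$ of it.

A resource drawn several times by one request is demanded only once. The sparsity is at most $D$, and the expected total reward of all arrivals is $J$.

*Offline reward.* Reject a request if one of its resources is drawn downward by another request, and accept it otherwise. Each resource then serves either a single downward draw or only upward draws, whose total is at most one. The allocation is therefore feasible.

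The expected number of downward draws of a fixed level-$l$ resource is at most
$$
\frac D{N_l}\sum_{j>l}N_j\le\frac D{Q-1}.
$$
Epochs are independent, so each request, conditional on its type, is rejected with probability at most $D^2/(Q-1)$. Hence
$$
\mathrm{OPT}\ge J\Big(1-\frac{D^2}{Q-1}\Big). \tag{5}
$$

*Online reward.* Fix any policy. Call an acceptance an *opening* if one of its upward draws hits a resource of load zero, and charge the opening to that resource. Each resource is charged at most once. A charge to level $l$ comes from a lower level, so its reward is at most $1/(QN_l)$. All openings together therefore earn at most $J/Q$.

Now fix an epoch and condition on the past, including the policy's coins. Let $x_l$ be the fraction of level-$l$ resources with load zero. An acceptance that is not an opening requires every downward draw to hit a resource of load zero, and every upward draw to hit a resource of positive load. One draw of a level-$j$ request meets its requirement with probability
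$$
g(j)=P^-x(j)+P^+(\mathbf 1-x)(j).
$$
Since $Mx+M(\mathbf 1-x)=\mathbf 1$, Lemma 5 gives
$$
\frac1J\sum_j\big|g(j)-\tfrac12\big|\le\frac2{\sqrt n}.
$$
The draws are independent, and $u\mapsto u^D$ is $D$-Lipschitz on $[0,1]$. The conditional expected reward at this epoch, excluding openings, is thus at most
$$
\sum_j\frac{N_j}T\cdot\frac1{N_j}\,g(j)^D\le\frac JT\Big(2^{-D}+\frac{2D}{\sqrt n}\Big).
$$
Summing over the epochs and using (5), we obtain
$$
\frac{\mathbb E[\mathrm{ALG}]}{\mathrm{OPT}}\le\frac{2^{-D}+2D/\sqrt n+1/Q}{1-D^2/(Q-1)}.
$$
The right side is at most $2^{-D}+\zeta$ for sufficiently large $n$ and $Q$. ∎

## Appendix D. Proof of Theorem 4

Note that $k\ge1$ and $k<B\le k+1$.

### D.1 The lower bound

Form proposals as in Algorithm 1. Retain each with probability
$$
\gamma=\frac1B\Big(\frac{\pi}{2D}\Big)^{1/k},\qquad\text{where }\ \pi=\prod_{b=1}^k(B-b)>0,
$$
and accept every retained proposal that fits.

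Fix an epoch $t$ and a resource $i$. For $s<t$, let $X_s$ be $B$ times the amount of $i$ demanded by the retained proposal of epoch $s$, or zero if there is none. These variables are independent and lie in $[0,1]$. Their sum $X$ has mean at most $B\gamma$. Resource $i$ can block the proposal at epoch $t$ only if $X>B-1$.

As in [19], let $\sigma_b$ be the $b$-th elementary symmetric polynomial of the $X_s$. Since each $X_s\le1$, we have $(b+1)\sigma_{b+1}\ge(X-b)\sigma_b$. Thus $X>B-1$ implies $k!\,\sigma_k\ge\pi$. By independence, $k!\,\mathbb E\sigma_k\le(B\gamma)^k$. Markov's inequality gives
$$
\Pr(X>B-1)\le\frac{(B\gamma)^k}{\pi}=\frac1{2D}.
$$
By a union bound, each retained proposal fits with probability at least $1/2$. The expected reward is at least $\gamma Z_{\mathrm{LP}}/2$.

### D.2 The upper bound

*Construction.* Put
$$
a=\lfloor D/2\rfloor,\qquad r=\lfloor a^{1/k}\rfloor,\qquad \beta=\frac1{k+1},\qquad
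\eta=\frac kr+\Big(\frac{2\log a}a\Big)^{1/k}.
$$
We may assume that $D$ is large enough that $r\ge\max\{k,2\}$. Then $\eta=O_B((\log D/D)^{1/k})$.

Use the levels and the numbers $N_l=Q^{J-l}$ of Appendix C.2. Level $l$ now contains $N_l$ *cells*. Each cell has $r$ *slots* and one resource for every $k$-subset of its slots. Let $T=r\sum_lN_l$ be the total number of slots. The request at each epoch is generated independently as follows.

- It picks a uniform slot. If the slot has level $j$, the reward is $1/(rN_j)$.
- It demands $\beta$ of every resource of that cell whose subset contains the slot. These are its *home* resources.
- It makes $a$ independent draws as in Appendix C.2. A downward draw demands $\beta$, and an upward draw demands $\beta/T$.

There are $\binom{r-1}{k-1}\le a$ home resources, so the sparsity is at most $D$. Every entry is at most $\beta\le1/B$.

*Offline reward.* Reject a request if another request picks the same slot, or if one of its drawn resources is drawn downward by another request. Accept all other requests. Each resource receives at most $k\beta$ from home demands and at most $\beta$ from draws, so the allocation is feasible.

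A request is alone in its slot with probability $(1-1/T)^{T-1}\ge\exp(-1)$. As in Appendix C.2, the second reason for rejection has probability at most $a^2r/(Q-1)$. The expected total reward of all arrivals is $J$. Thus $\mathrm{OPT}\ge J/3$ for large $Q$.

*Online state.* Fix any policy. A slot is *used* once a request with that slot has been accepted. A resource is *full* if all $k$ of its slots are used. It is *clean* if no accepted request has drawn it upward. Before a given epoch, define three fractions for each level $l$:

- $f_l$ is the fraction of slots that are used;
- $x_l$ is the fraction of resources that are clean;
- $y_l$ is the fraction of resources that are full and not clean.

A resource counted by $y_l$ has load above $1-\beta$, so it cannot serve a downward draw.

Let $\varphi(u)=((u-k/r)^+)^k$, which is convex and nondecreasing. In a cell with $m$ used slots, the fraction of full resources is $\binom mk/\binom rk\ge\varphi(m/r)$. Every full resource is counted by $x_l$ or $y_l$. Jensen's inequality, applied first over cells and then to the averaging operator $M$, gives
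$$
M(x+y)(j)\ge\varphi\big(Mf(j)\big). \tag{6}
$$

Call an acceptance an *opening* if one of its upward draws hits a clean resource. Call the acceptance of a level-$j$ request *early* if $Mf(j)<\eta$ just before it. We bound the reward of three classes of acceptances.

*Openings.* Level $l$ has at most $r^kN_l$ resources. Each is charged at most once, for a reward of at most $1/(QN_l)$. The total reward of openings is at most $Jr^k/Q$.

*Early acceptances.* The home resources allow at most $k+1$ acceptances per slot. Since $f$ only increases, a slot with an early acceptance also had an early first acceptance. Let $h_l$ be the current fraction of level-$l$ slots whose first acceptance was early. At the end, the early acceptances have earned at most $(k+1)\sum_lh_l$.

The matrix $M$ is symmetric with entries in $[0,1]$, and $h\le f$ at all times. An early first acceptance at level $j$ raises $h_j$ by $\delta=1/(rN_j)\le1/Q$. It raises $\langle h,Mh\rangle$ by
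$$
2\delta\,Mh(j)+\delta^2M_{jj}\le\delta\,(2\eta+1/Q).
$$
Hence $\langle h,Mh\rangle\le(2\eta+1/Q)\sum_lh_l$ at the end. On the other hand, the Cauchy–Schwarz inequality gives
$$
\langle h,Mh\rangle=\frac1n\sum_{d=0}^{n-1}\ \sum_{I\text{ a block of depth }d}\frac{\big(\sum_{l\in I}h_l\big)^2}{|I|}\ \ge\ \frac{\big(\sum_lh_l\big)^2}J .
$$
Therefore $\sum_lh_l\le J(2\eta+1/Q)$ on every sample path.

*Remaining acceptances.* Fix an epoch and condition on the past. An acceptance that is not an opening requires every downward draw to avoid the resources counted by $y$, and every upward draw to avoid those counted by $x$. One draw of a level-$j$ request does so with probability
$$
g(j)=1-P^-y(j)-P^+x(j).
$$
By Lemma 5, $g(j)\le1-\frac12M(x+y)(j)+\xi_j$ for numbers $\xi_j\ge0$ with $\sum_j\xi_j\le2J/\sqrt n$.

If the acceptance is not early, then $Mf(j)\ge\eta$, and (6) gives $\frac12M(x+y)(j)\ge(\log a)/a$. For such $j$,
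$$
g(j)^a\le\Big(1-\frac{\log a}a\Big)^a+a\,\xi_j\le\frac1a+a\,\xi_j .
$$
Each level offers expected reward $1/T$ per epoch. Over the horizon, the remaining acceptances thus earn at most $J(1/a+2a/\sqrt n)$ in expectation.

*Conclusion.* Adding the three bounds and dividing by $\mathrm{OPT}\ge J/3$ yields
$$
\frac{\mathbb E[\mathrm{ALG}]}{\mathrm{OPT}}\le3\Big[\frac{r^k}Q+(k+1)\Big(2\eta+\frac1Q\Big)+\frac1a+\frac{2a}{\sqrt n}\Big].
$$
Letting $n,Q\to\infty$ gives
$$
R^*(D,B)\le6(k+1)\eta+\frac3a=O_B\big((\log D/D)^{1/k}\big). \qquad∎
$$
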